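# Propositional computability logic of Borel games

Claude

*Autonomous unpublished manuscript*

**Abstract**

Computability logic reads formulas as interactive computational problems, and calls a formula valid when all of its instances have algorithmic solutions. Its fragment with parallel connectives and branching recurrence is axiomatized by Japaridze's system **CL15**. We show that **CL15** is incomplete for explicitly describable problems, and determine the logic of those problems. A four-rule system **CLB**, with both elementary and general atoms, is proven sound for all Borel games and complete already for arithmetically definable ones. In the language of **CL15** it amounts to adding the single axiom $?(!\neg P\vee\,!P)$. One copycat algorithm solves this axiom for all Borel games, and its validity for a pointclass is equivalent to the determinacy of that pointclass. We also show that the completeness of **CL15** cannot be proven in ZF+DC.

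*MSC*: primary: 03B47; secondary: 03E60; 03E15; 03F50; 91A44

*Keywords*: Computability logic; Game semantics; Branching recurrence; Borel determinacy; Axiom of choice

## 1 Introduction

We use the terminology of [4, 5], and write $!$ and $?$ for branching recurrence and its dual.

The completeness theorem for **CL2** [5] shows that an unprovable formula fails on problems that one can write down, namely on $\sqcap,\sqcup$-combinations of $\Delta_2$ predicates. This sets the theory apart from Blass's game semantics [1], whose counterexamples are undetermined games supplied by the axiom of choice. Conjecture 24.4 of [3], which asks for determined counterexamples throughout computability logic, expresses the expectation that such games would never be needed.

**CL2** has no operator for reusing a resource. The principal such operator, in terms of which computability logic defines algorithmic reducibility, is $!$. Its basic logic was found in [7, 8]: a formula built from general atoms by $\neg,\wedge,\vee,!,?$ is provable in **CL15** iff it is valid, and iff it is uniformly valid. But the counterexamples of [8] come from a nonconstructive argument about continuum many subgames. That leaves open whether a formula rejected by **CL15** must fail on some problem that can actually be specified.

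It need not. Consider
$$B\;=\;?\bigl((\neg P\wedge\neg P)\vee(P\wedge P)\bigr),\qquad\qquad D(P)\;=\;?(!\neg P\vee\,!P).$$
Neither formula is provable in **CL15**. Yet each is solved by one fixed algorithm whenever $P$ is a Borel game. These algorithms only copy moves. They connect the threads of $?$ and $!$ in a pattern that the environment can defeat only with the help of a non-Borel set.

Our main result is that $D(P)$ accounts for the whole difference. We construct a system **CLB** that is sound for Borel games and complete for games with countable or co-countable, arithmetically definable payoff sets. Thus all classes of games between these two have the same logic. The result concerns the language of **CL15** enlarged by elementary atoms. It does not cover $\sqcap$ and $\sqcup$.

Several tools are borrowed. The matching rule comes from [5]. From [8] come the analysis of a run into units, a counterstrategy that makes units recognizable by their moves, and the plan of selecting one thread in each $!$-unit before applying compactness. The solution of $D(P)$ adapts Marks's determinacy method [10], in which each of two players builds one end of an edge of a Borel graph. The category argument for $B$ is the usual one against Borel colorings of lines.

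## 2 Logic CLB

**Formulas** are built from literals by binary $\wedge,\vee$ and unary $!,?$. As in **CL2**, atoms are **elementary** ($p,q,\ldots$, together with $\top,\bot$) or **general** ($P,Q,\ldots$). An interpretation sends the former to predicates and the latter to static games. Implication and the negation of compound formulas are abbreviations, with $\neg\,!G=\,?\neg G$.

We take the definition of $!$ from [6]. For an infinite bitstring $y$, called a **thread**, let $\Gamma^{\preceq y}$ result from a run $\Gamma$ by keeping the moves $w.\beta$ with $w$ a finite prefix of $y$, and deleting "$w.$" from them. A run $\Gamma$ is legal in $!A$ iff all of its moves have the form $w.\beta$ for finite bitstrings $w$, and every $\Gamma^{\preceq y}$ is legal in $A$. It is then won by $\top$ iff every $\Gamma^{\preceq y}$ is. Finally, $?A=\neg\,!\neg A$.

Identify runs with points of $\omega^\omega$, by numbering labeled moves from 1 and padding finite runs with zeros. A **pointclass** is a Boolean algebra $\Lambda$ of subsets of $\omega^\omega$ that contains the Borel sets and is closed under Borel preimages. It is **determined** iff every game in which two players alternately choose bits, with a payoff set in $\Lambda$, is determined. The Borel sets form a determined pointclass [11].

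A **$\Lambda$-game** is a static game whose $\top$-won runs form, on each input, a set in $\Lambda$. Legality of moves is not assumed to be decidable. A formula is (**uniformly**) **$\Lambda$-valid** iff it is (uniformly) valid when general atoms range over $\Lambda$-games only.

For $W\subseteq\omega^\omega$, the **dialogue game** $A_W$ is played by alternately choosing natural numbers, with $\bot$ going first. A finite legal run is lost by the player whose turn it is. An infinite legal run is won by $\top$ iff its sequence of moves is in $W$. Dialogue games are strict, and hence static.

We turn to the system. A **label** is a finite set of variables. A **quasiatom** is an expression $K^X$, where $X$ is a label and $K$ is a general literal or a formula of the form $!G$ or $?G$. A **hyperformula** is a $\wedge,\vee$-combination of quasiatoms and elementary literals. Every formula $G$ is a $\wedge,\vee$-combination of such $K$'s and elementary literals, and $G^X$ denotes the result of giving each of those $K$'s the label $X$.

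Let $\overline G$ be the classical formula obtained from $G$ by erasing $!$ and $?$ and reading general atoms as propositional variables. The **elementarization** $\|E\|$ of a hyperformula $E$ results from replacing each quasiatom $(?G)^X$ by $\overline G$, and every other quasiatom by $\bot$. We call $E$ **stable** iff $\|E\|$ is a tautology. The rules of **CLB** are:

**Rule (a):** $\vdash E$, where $E$ is stable.

**Rule (b):** $E'\vdash E$, where $E'$ results from $E$ by replacing an occurrence of $(!G)^X$ by $G^{X\cup\{x\}}$, for a variable $x$ not occurring in $E$.

**Rule (c):** $E'\vdash E$, where $E'$ results from $E$ by replacing an occurrence of $P^X$ and an occurrence of $(\neg P)^X$, with the same label, by $q$ and $\neg q$, for a nonlogical elementary atom $q$ not occurring in $E$.

**Rule (d):** $E'\vdash E$, where $E'$ results from $E$ by replacing an occurrence of $(?G)^X$ by $(?G)^X\vee G^Y$, for a label $Y\supseteq X$.

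A proof of a formula $F$ is a proof of $F^\emptyset$. A proof is **plain** iff its axiom becomes a tautology when *all* quasiatoms are replaced by $\bot$. On formulas without $!$ and $?$, the system coincides with the $\sqcap,\sqcup$-free part of **CL2**.

**Example 2.1** Here is a plain proof of $?!P\to\,!?P$, with set braces omitted:

1. $((?\neg P)^x\vee\neg q)\vee((?P)^y\vee q)$ (Rule **(a)**);
2. $((?\neg P)^x\vee(\neg P)^{x,y})\vee((?P)^y\vee P^{x,y})$ (Rule **(c)**);
3. $(?\neg P)^x\vee(?P)^y$ (Rule **(d)**, twice);
4. $(!?\neg P)^\emptyset\vee(!?P)^\emptyset$ (Rule **(b)**, twice).

The formula $P\to\,!P$ is unprovable. Its only possible premise is $(\neg P)^\emptyset\vee P^x$, which is instable and has no two literals with the same label. Both $B^\emptyset$ and $D(P)^\emptyset$ are stable, so $B$ and $D(P)$ are provable.

**Exercise 2.2** Check that **CLB** proves $!P\to\,!!P$, $\;p\to\,!p\;$ and $\;Q\to Q\wedge(?!P\vee\,?!\neg P)$, but does not prove $(\neg P\wedge\neg P)\vee(P\wedge P)$.

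Where $P_1,\ldots,P_k$ are the general atoms of $F$, put
$$F^+\;=\;D(P_1)\to\bigl(\cdots\to(D(P_k)\to F)\bigr).$$
The main theorem follows from Lemmas 4.1 and 5.1 together with Borel determinacy.

**Theorem 2.3** *For any formula $F$, the following are equivalent:*

1. $\mathbf{CLB}\vdash F$.
2. *$F^+$ is uniformly valid, with no restriction on games.*
3. *$F$ is uniformly Borel-valid.*
4. *$F$ is Borel-valid.*

*Furthermore:*

*a) From a **CLB**-proof of $F$ one can effectively obtain an HPM that computes $F^*$ for every interpretation $^*$ by Borel games.*

*b) If $\mathbf{CLB}\nvdash F$, then $F^*$ is not computable for some interpretation $^*$ of the following kind. It depends only on the first term $\ell$ of the input. Each elementary atom is an arithmetical predicate of $\ell$. Each general atom is a dialogue game $A_{W(\ell)}$, where $W(\ell)$ is countable or co-countable and the relation $z\in W(\ell)$ is arithmetical.*

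Applying the theorem of [7, 8] to clause 2, we get:

**Corollary 2.4** *A formula $F$ without elementary atoms is Borel-valid iff $\mathbf{CL15}\vdash F^+$.*

The use of determinacy is unavoidable. The next two theorems are proven in Section 6.

**Theorem 2.5** (ZF+DC) *For any pointclass $\Lambda$, the following are equivalent:*

1. *$\Lambda$ is determined.*
2. *The $\Lambda$-valid formulas, and likewise the uniformly $\Lambda$-valid ones, are exactly the theorems of **CLB**.*
3. *$D(P)$ is $\Lambda$-valid.*

So $D(P)$ is valid for projective games iff projective determinacy holds. It is valid for all games iff the axiom of determinacy holds, in which case **CLB** is the logic of all games. In ZFC it is not valid, and hence $\mathbf{CL15}\nvdash D(P)$. The proof that 3 implies 1 is elementary. By Friedman's theorem [2], therefore, Zermelo set theory cannot prove that any algorithm solves $D(P)$ for all Borel games.

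**Theorem 2.6** *If ZF is consistent, then ZF+DC does not prove that every uniformly valid formula of the language of **CL15** is provable in **CL15**.*

The games in Theorem 2.3(b) are finitary, determined, strict and unistructural, as Conjecture 24.4 of [3] requires. We do not claim to refute that conjecture as worded, since a determined game can have a non-Borel set of won runs. What fails in the presence of $!$ is the definability of counterexamples, by which [5] verified the conjecture for **CL2**.

## 3 Technical preliminaries

Recall that $\neg\Gamma$ is $\Gamma$ with its labels reversed. A run $\Delta$ is a **$\top$-delay** of $\Gamma$ iff each player makes the same sequence of moves in both and, whenever the $j$th $\top$-move comes after the $i$th $\bot$-move in $\Gamma$, it does so in $\Delta$. We use four known facts.

- **(F1)** Our operations preserve the static property [3, 6].
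- **(F2)** Let $\Delta$ be a $\top$-delay of $\Gamma$ in a static game. If $\Gamma$ is $\top$-won, so is $\Delta$. If $\Delta$ is $\top$-illegal, so is $\Gamma$ ([5], Lemma 3.12).
- **(F3)** A fair EPM can be effectively converted into an HPM that wins every static game won by the EPM ([4], Proposition 6.1).
- **(F4)** From two machines one can effectively construct a third such that, for all static $A,A'$, if the first wins $A$ and the second wins $A\to A'$, then the third wins $A'$ ([3], Section 21).

### 3.1 Units and cells

Fix a formula $F$, an interpretation and an input. We do not look inside literals. The **depth** of an occurrence of a subformula is the number of $!$'s and $?$'s above it. A **unit** $G[y_1,\ldots,y_d]$ is an occurrence $G$ of depth $d$ together with $d$ threads.

Units form a tree with root $F[\,]$. A $\wedge$- or $\vee$-unit has two children, with the same threads as its own. A $!$- or $?$-unit has one child for each additional thread. The Turing degree of a unit is that of the join of its threads.

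A run $\Gamma$ has a **projection** $\Gamma_u$ on each unit $u$, which is the run taking place in that component. When $\Gamma$ is legal, we say that $u$ is **won** or **lost** according as $\top$ wins or loses $\Gamma_u$. A $\wedge$- or $!$-unit is won iff all of its children are. A $\vee$- or $?$-unit is won iff some child is.

A **box** is an occurrence $L$ of a general literal, of depth $d$, together with finite bitstrings $w_1,\ldots,w_d$. It **contains** the units $L[y_1,\ldots,y_d]$ in which each $y_i$ extends $w_i$. A legal move of $F^*$ consists of the address of a box followed by a move $\beta$, and its effect is to make $\beta$ in all units of that box. A run is legal iff all of its moves have this form and its projections on all general-literal units are legal.

A **cell of precision $N$** is a box all of whose bitstrings have length $N$. We call $N$ **fine** for a position iff it exceeds the lengths of all bitstrings in the addresses used so far. In that case all units of a cell of precision $N$ have the same projection, called the **history** of the cell.

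### 3.2 Pointers

A **pointer** is an oracle machine that is given a general-literal unit $u$, with the threads of $u$ as its oracle. It may print the name of an occurrence of the opposite literal, and then go on printing bits of threads for that occurrence. If it prints a whole unit $u'$, we say that $u$ **points to** $u'$. Two units that point to each other are **partners**.

**Lemma 3.1** *From $F$ and a pointer one can effectively construct a fair EPM with the following properties, under every interpretation and input. It is never the first to move illegally. In every legal run that it generates, at least one of any two partners is won.*

**Proof.** For a cell $C$ of precision $N$, run the pointer for $N$ steps on the bits given by $C$. If it has named an occurrence, let $C^+$ be the box printed so far. This box is a union of cells of precision $N$.

The machine works in rounds. In each round it grants permission once, picks a fine $N$ larger than the number of the round, and visits all cells $C$ of precision $N$ for which $C^+$ is defined. Where $\Phi$ is the history of $C$, it looks for a move $\alpha$, a position $\Psi$ and a sequence $\Xi$ of $\bot$-labeled moves such that:

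- **(C1)** $\Psi$ is an initial segment of the history of every cell in $C^+$;
- **(C2)** $\langle\Phi,\top\alpha\rangle$ is a $\top$-delay of $\langle\neg\Psi,\Xi\rangle$.

The search is finite. If it succeeds, the machine makes the move $\alpha$ in $C$. If the environment ever makes a move that is not addressed to a box, the machine only grants permission from then on.

Suppose the position before the move $\alpha$ is legal, and let $A$ be the game played in $C$. By (C1), $\neg\Psi$ is legal in $A$, so $\langle\neg\Psi,\Xi\rangle$ is not $\top$-illegal. By (C2) and (F2), neither is $\langle\Phi,\top\alpha\rangle$. As $\Phi$ is legal, $\alpha$ is legal in every unit of $C$. This proves the first property.

Now let the run $\Gamma$ be legal, and let $u,u'$ be partners. Whenever $C$ contains $u$ and $C^+$ is defined, $C^+$ contains $u'$. So (C1) and (C2) imply:

($*$) The machine's $j$th move in $u$ repeats the environment's $j$th move in $u'$, and is made later. The same holds with $u$ and $u'$ interchanged.

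Applying ($*$) twice gives:

($**$) If the machine's $i$th move in $u'$ precedes the environment's $j$th move in $u'$, then the environment's $i$th move in $u$ precedes any $j$th move by the machine in $u$.

We claim that every move of the environment in $u'$ is eventually repeated in $u$. Otherwise let $\alpha$ be the first that is not, and let $\Psi$ be the initial segment of $\Gamma_{u'}$ ending with it. All units in some box around $u'$ have $\Psi$ as an initial segment of their projections. The boxes $C^+$, for the cells $C$ containing $u$, shrink to $u'$. So (C1) holds in all sufficiently late rounds.

In such a round, let $\Phi$ be the history of $C$. By ($*$), the $\bot$-moves of $\neg\Psi$ form an initial segment of the $\bot$-moves of $\Phi$. Let $\Xi$ consist of the remaining ones. Once the predecessors of $\alpha$ have been repeated, ($**$) gives (C2). The machine then makes a further move in $u$, a contradiction.

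The same claim holds with $u$ and $u'$ interchanged. Together with ($**$), this shows that $\Gamma_u$ is a $\top$-delay of $\neg\Gamma_{u'}$. By (F2), if $u'$ is lost then $u$ is won. □

### 3.3 The counterstrategy

Suppose each general atom $P$ is interpreted as a dialogue game $A_{W_P}$. Which runs are legal then does not depend on the sets $W_P$. Fix a computable injective numbering of cells in which the parity of a cell's number equals the last bit of its last bitstring, if there is such a bit.

The **counterstrategy** plays against an HPM $\mathcal H$ as follows. Before the $r$th step of $\mathcal H$, it takes the least fine $N_r>N_{r-1}$, where $N_0=0$. In every cell of precision $N_r$ in which it is $\bot$'s turn, it plays the number of that cell. We call this **round $r$**. If $\mathcal H$ moves illegally, the counterstrategy stops, and $\mathcal H$ loses. On a computable input, the resulting run $\Gamma$ is computable.

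Assume $\Gamma$ is legal. A general-literal unit $u$ is **live** iff $\Gamma_u$ is infinite. Its **play** $\pi(u)\in\omega^\omega$ is then $\Gamma_u$ without labels. A live unit of $P$ is won iff its play is in $W_P$, and a live unit of $\neg P$ is won iff its play is not. A live unit of $P$ and a live unit of $\neg P$ are **mates** iff they have the same play.

**Lemma 3.2** *A general-literal unit that is not live is lost. A live unit has the same Turing degree as its play, and has at most one mate.*

**Proof.** The counterstrategy always answers, so a finite projection ends on $\top$'s turn. If $u$ is live, then $\pi(u)$ can be computed from $u$, because $\Gamma$ is computable. Conversely, the $\bot$-moves in $\Gamma_u$ name cells shrinking to $u$. So $u$ can be computed from $\pi(u)$, and it is the only unit of its literal with that play. □

### 3.4 Generic threads

The following property of generic sets is standard (cf. [9]).

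**Lemma 3.3** *There is an arithmetical sequence $g_0,g_1,\ldots$ of threads such that, with $Z_n=g_0\oplus\cdots\oplus g_{n-1}$:*

1. *If $m\geq n$, then $g_m\not\leq_T Z_n$.*
2. *If $m<n$, $\;h\leq_T Z_n$ and $g_m\leq_T h\oplus g_n$, then $g_m\leq_T h$.*

**Proof.** Let the $g_n$ be the columns of a 1-generic $\Delta_2$ function $g:\omega^2\to\{0,1\}$. A *condition* is a finite partial function from $\omega^2$ to $\{0,1\}$. Genericity means that, for each r.e. set of conditions, some finite part of $g$ either belongs to the set or has no extension in it.

*Clause 1.* Suppose a machine computes $g_m$ from $Z_n$. Every finite part of $g$ extends to a condition on which the machine gets some value of column $m$ wrong: choose an argument at which that column is still undefined. By genericity a part of $g$ is such a condition, which is absurd.

*Clause 2.* Let $M_1$ compute $h$ from $Z_n$, and let $M_2$ compute $g_m$ from $h\oplus g_n$. By genericity, some finite part $\sigma$ of $g$ has no extension on which the composition of these machines gets a value of column $m$ wrong.

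To compute $g_m(k)$ from $h$, search for a finite $\tau$ extending column $n$ of $\sigma$ such that $M_2$ converges on $k$ with oracle $h\oplus\tau$. Such a $\tau$ exists. The output is correct, since otherwise $\sigma$, $\tau$ and a large enough finite part of the first $n$ columns of $g$ would form a forbidden extension of $\sigma$. □

## 4 Soundness of CLB

**Lemma 4.1** *If $\mathbf{CLB}\vdash F$, then $F^+$ is uniformly valid. If $F^+$ is uniformly valid, then $F$ is uniformly $\Lambda$-valid for every determined pointclass $\Lambda$. The machines can be obtained effectively from a proof of $F$, and do not depend on $\Lambda$.*

**Proof.** The first statement follows from Lemmas 4.3 and 4.4 below. The second follows from Lemma 4.2 and (F4). □

**Lemma 4.2** *There is an HPM that computes $D(P)^*$ whenever $P^*$ is a $\Lambda$-game for some determined pointclass $\Lambda$.*

**Proof idea.** Playing a different strategy for $P$ in each thread would not work, since a single illegal move in any thread loses the whole game. Instead, each unit reads its first thread as a strategy, and applies that strategy to its own name to find a partner. Determinacy is then applied to a game whose plays are names of units.

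**Proof.** Identify a pair of threads $(y,t)$ with its interleaving $y\oplus t$. The literal units of $D(P)$ are then $\neg P[a]$ and $P[b]$ for $a,b\in2^\omega$.

Through a computable enumeration of finite bitstrings, every $y\in2^\omega$ codes a function $s_y$ from finite bitstrings to bits. Define
$$\mathrm I_y(b)(n)=s_y(b{\restriction}n),\qquad\qquad \mathrm{II}_y(a)(n)=s_y(a{\restriction}(n+1)).$$
In a game with moves $a(0),b(0),a(1),b(1),\ldots$, every strategy of the first player is some $\mathrm I_y$, and every strategy of the second is some $\mathrm{II}_y$. Use the pointer under which
$$P[y\oplus t]\ \text{ points to }\ \neg P[\mathrm I_y(y\oplus t)],\qquad \neg P[y\oplus t]\ \text{ points to }\ P[\mathrm{II}_y(y\oplus t)].$$
Take the machine of Lemma 3.1, converted into an HPM by (F1) and (F3). It suffices to show that the EPM wins each legal run $\Gamma$ that it generates.

Consider the game in which the first player produces $a$, the second produces $b$, and the first wins iff
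$$P[b]\text{ does not point to }\neg P[a],\quad\text{or}\quad P[b]\text{ is won}.$$
The first condition is open, and the map $b\mapsto\Gamma_{P[b]}$ is Borel. So the payoff set is in $\Lambda$, and the game is determined.

Suppose $\mathrm I_y$ is a winning strategy. For any $t$, let $b=y\oplus t$ and $a=\mathrm I_y(b)$. Then $P[b]$ points to $\neg P[a]$, so $P[b]$ is won. As $t$ is arbitrary, $!P[y]$ is won.

Suppose $\mathrm{II}_y$ is a winning strategy. For any $t$, let $a=y\oplus t$ and $b=\mathrm{II}_y(a)$. The first player loses this play, so $P[b]$ points to $\neg P[a]$ and is lost. By definition, $\neg P[a]$ also points to $P[b]$. The two are partners, so $\neg P[a]$ is won. As $t$ is arbitrary, $!\neg P[y]$ is won.

In both cases the root is won. □

**Lemma 4.3** *From a plain proof of a formula $F$ one can effectively obtain an HPM that computes $F^*$ for every interpretation $^*$.*

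**Proof.** List the proof from its conclusion upward as $E_0=F^\emptyset,E_1,\ldots,E_n$. We identify an occurrence of a quasiatom in $E_i$ with its surviving copy, if any, in $E_{i+1}$, and call these occurrences simply quasiatoms.

An *assignment* $a$ sends variables to threads. We attach a unit $K(a)$ to each quasiatom $K$ and assignment $a$. The quasiatoms of $E_0$ get the corresponding units of depth 0. Suppose the step from $E_i$ to $E_{i+1}$ applies Rule **(b)** or **(d)** to $K$. Select a child of $K(a)$ as follows:

- For Rule **(b)** with variable $x$, use the thread $a(x)$.
- For Rule **(d)** with label $Y$, use the *tag* $0^i1$ followed by the interleaving of the $a(x)$ for $x\in Y$, or by zeros if $Y=\emptyset$.

The new quasiatoms get the corresponding units reached from this child through $\wedge$ and $\vee$.

By induction, $K(a)$ depends only on the restriction of $a$ to the label of $K$, and each of the two can be computed from the other. Also, distinct quasiatoms that come from the same occurrence in $F$ are distinguished by a tag. Indeed, their ancestries can separate only at two different applications of Rule **(d)** to one quasiatom.

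Two quasiatoms $K,K'$ matched by Rule **(c)** have the same label. So there is a pointer that makes $K(a)$ and $K'(a)$ partners for every such pair and every $a$. It recognizes $K$ by its tags, recovers $a$ on the label, and prints $K'(a)$. We show that the machine of Lemma 3.1 for this pointer wins. By (F1) and (F3), that will finish the proof.

Suppose it generates a legal run in which the root is lost. Given an assignment $a$, regard a quasiatom $K$ as true iff $K(a)$ is won. Give the elementary atoms of $F$ their actual values. Then $E_0$ is false. We show that if $E_i$ is false for some assignment and some values of the additional elementary atoms, then so is $E_{i+1}$. Since hyperformulas are monotone in their quasiatoms, it suffices to make each replacement false whenever what it replaces is false.

*Rule **(b)**.* If the $!$-unit is lost, change $a(x)$ to the thread of a lost child. This affects no quasiatom of $E_i$, because $x$ does not occur there.

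*Rule **(c)**.* At least one of the two partners is won. Make $q$ true iff the unit of $P$ is won. Then $q$ and $\neg q$ are true only if the quasiatoms that they replace are true.

*Rule **(d)**.* All children of a lost $?$-unit are lost.

So $E_n$ is false for some assignment and values. It stays false when all quasiatoms are replaced by $\bot$, contrary to plainness. □

**Lemma 4.4** *A proof of $F$ can be effectively converted into a plain proof of $F^+$.*

**Proof.** Let $E$ be the axiom of the given proof. We build the new proof upward from $F^+$, which is the disjunction of $F$ and the formulas $!(?P_j\wedge\,?\neg P_j)$ for $1\le j\le k$. Apply Rule **(b)** to the latter, with variables $z_j$ that do not occur in the given proof. Then repeat the given proof inside $F$. We reach the disjunction of $E$ and the conjunctions
$$(?P_j)^{\{z_j\}}\wedge(?\neg P_j)^{\{z_j\}}.\tag{1}$$

For each quasiatom $(?G)^X$ of $E$ and each truth assignment $v$ to $P_1,\ldots,P_k$, do the following.

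1. Use Rule **(d)** to create a copy of $G$ with label $X\cup\{z_1,\ldots,z_k\}$. Call it the *$v$-copy*.
2. Bring all literals of this copy to the surface. To do so, apply Rule **(b)** to each $!$ in it, and apply Rule **(d)** once, without enlarging the label, to each $?$ in it.
3. For each resulting quasiatom $L^Y$ whose general literal $L$ is true under $v$, use Rule **(d)** on the quasiatom $?\neg L$ in (1) to create $(\neg L)^Y$. This is allowed because $Y$ contains all the $z_j$. Match the two by Rule **(c)**.

Replace all quasiatoms of the final hyperformula by $\bot$, and suppose a truth assignment $\sigma$ falsifies the result. For each $j$, one of the two conjuncts descending from (1) is false. So we can choose $v$ in such a way that, for each general literal $L$ true under $v$, the conjunct descending from $?\neg L$ is false.

Consider an elementary literal that replaced such an $L$ in a $v$-copy. Its negation is a disjunct of that false conjunct, so the literal is true. By monotonicity, the $v$-copy of $G$ is true whenever $\overline G$ is true under $\sigma$ and $v$. By monotonicity again, $\|E\|$ is false under $\sigma$ and $v$. This contradicts the stability of $E$. □

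## 5 Completeness of CLB

**Lemma 5.1** *If $\mathbf{CLB}\nvdash F$, then $F^*$ is not computable for some interpretation $^*$ of the kind described in Theorem 2.3(b).*

**Proof idea.** We let a machine play against the counterstrategy, and select a generic thread in each of countably many $!$-units. Mates have the same Turing degree, so they compute the same generic threads. The set of generic threads computed by a unit can therefore serve as its label.

A finite obstruction to making the machine lose then becomes a **CLB**-proof. In the absence of one, compactness assigns outcomes to countably many plays. All remaining plays of an atom get one default outcome. The clause for $?$ in the definition of elementarization is what allows this.

**Proof.** Assume $\mathbf{CLB}\nvdash F$. Fix the $\ell$th HPM $\mathcal H_\ell$, and let $\Gamma$ be its run against the counterstrategy on input $(\ell,0,0,\ldots)$. We choose truth values for the elementary atoms, and sets $W_P$, so that $\Gamma$ is lost. If $\Gamma$ is illegal, make all nonlogical elementary atoms false and all $W_P$ empty. Assume from now on that $\Gamma$ is legal.

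Take $g_n$ and $Z_n$ from Lemma 3.3. Call a unit or a play **small** iff it is computable from some $Z_n$. There are countably many small units. List the small $!$-units without repetitions as $h_0,h_1,\ldots$, and choose the least possible $n_0<n_1<\cdots$ with $h_i\leq_T Z_{n_i}$. The **witness** of $h_i$ is its child with thread $g_{n_i}$.

The **relevant** units form the least set containing the root, both children of each relevant $\wedge$- or $\vee$-unit, all small children of each relevant $?$-unit, and the witness of each relevant $!$-unit. All relevant units are small.

Let $T$ be the following classical propositional theory. Its variables are the nonlogical atoms of $F$, of both sorts, and a variable $t_u$ for each relevant unit $u$. All units mentioned in its axioms are relevant.

- **(T1)** $\neg t_u$, where $u$ is the root.
- **(T2)** $t_u\leftrightarrow(t_c\wedge t_{c'})$ for a $\wedge$-unit $u$ with children $c,c'$, and likewise for $\vee$.
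- **(T3)** $t_c\to t_u$, where $c$ is a child of a $!$- or $?$-unit $u$.
- **(T4)** $\overline G\to t_u$, where $u$ is a unit of $?G$.
- **(T5)** $t_u\leftrightarrow L$, where $u$ is a unit of an elementary literal $L$.
- **(T6)** $t_u\vee t_{u'}$, where $u,u'$ are mates.

**Claim 1.** *$T$ is satisfiable.*

Suppose not. By compactness, there is a finite set $S$ of relevant units such that the axioms mentioning only units of $S$ are unsatisfiable. We may assume that $S$ contains the root and is closed under parents, children of $\wedge$- and $\vee$-units, and witnesses. We will derive $F$ in **CLB**.

Introduce a variable $x_n$ for each $g_n$ that is the thread selected at some $!$-unit of $S$. For $u\in S$, let $X(u)$ be the set of those $x_n$ for which $g_n\leq_T u$.

The root has $X(u)=\emptyset$. A child of a $\wedge$- or $\vee$-unit has the same set as its parent, and a child of a $?$-unit has a superset. By Lemma 3.2, mates have the same set. Finally, let $c$ be the witness of $h\in S$, with thread $g_n$. Then
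$$X(h)\subseteq\{x_m: m<n\}\qquad\text{and}\qquad X(c)=X(h)\cup\{x_n\}.\tag{2}$$
Indeed, $h\leq_T Z_n$ and $c\equiv_T h\oplus g_n\leq_T Z_{n+1}$. Clause 1 of Lemma 3.3 gives the inclusion, and excludes from $X(c)$ all $x_m$ with $m>n$. Clause 2 shows that any $x_m\in X(c)$ with $m<n$ is already in $X(h)$.

Call the members of $S$ that are children of $!$- or $?$-units *steps*. The *rank* of a step $c$ is the greatest $n$ with $x_n\in X(c)$, or $-1$ if there is none. Order the steps by increasing rank. Within rank $n\geq0$, put first the witness whose selected thread is $g_n$. Order the other steps of each rank by increasing depth. By (2) and the monotonicity of $X$, each step comes after all steps that are its ancestors.

Starting from $F^\emptyset$, process the steps in this order, working upward. Each unit $u$ that appears as a quasiatom will carry the label $X(u)$.

- For a child $c$ of a $?$-unit, apply Rule **(d)** to its parent, with label $X(c)$.
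- For a witness $c$ with thread $g_n$, apply Rule **(b)** to its parent, with variable $x_n$. All earlier steps have smaller rank, so $x_n$ is fresh. By (2), the new label is $X(c)$.

Then apply Rule **(c)** to every pair of mates in $S$. These pairs are disjoint, and the two members of each have the same label. Let $E$ be the result.

Each $u\in S$ is represented by a part of $E$. A $!$-unit is represented by the part that represents its witness. A $?$-unit is represented by the disjunction of its own quasiatom and the parts that represent its children in $S$.

Suppose a truth assignment falsifies $\|E\|$. Give each $t_u$, for $u\in S$, the value of the corresponding part of $\|E\|$. Then all axioms (T1)–(T6) that mention only units of $S$ hold. In particular, (T4) holds because $(?G)^X$ is elementarized as $\overline G$, and (T6) holds because mates have become $q$ and $\neg q$. This contradicts the choice of $S$.

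So $E$ is stable, and $\mathbf{CLB}\vdash F$, against our assumption. Claim 1 is proven.

Fix a model of $T$, and interpret the elementary atoms by their values in it. Call a relevant unit $u$ *false* iff $t_u$ is false. Let $O_P$ be the set of plays of the false live units of $P$, and $I_P$ the set of plays of the false live units of $\neg P$. Both sets consist of small plays, and by (T6) they are disjoint. Put
$$W_P=\begin{cases}\omega^\omega\setminus O_P&\text{if $P$ is true in the model,}\\ I_P&\text{otherwise.}\end{cases}$$
In either case $I_P\subseteq W_P$ and $O_P\cap W_P=\emptyset$.

**Claim 2.** *If $u$ is a unit of $G$ that is not small, and $\overline G$ is false in the model, then $u$ is lost.*

Use induction on $G$. For an elementary literal the claim is immediate. For a general literal with atom $P$, Lemma 3.2 says that $u$ is either lost outright or has a play that is not small. Such a play is in $W_P$ iff $P$ is true in the model, so $u$ is lost.

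For compound $G$, no child of $u$ is small. If $G$ is a conjunction, the induction hypothesis applies to a conjunct that is false in the model. In the other three cases it applies to all children. Claim 2 is proven.

**Claim 3.** *Every false unit is lost.*

Again use induction on the subformula. Literals are covered by (T5), Lemma 3.2 and the choice of $W_P$. The connectives $\wedge,\vee$ are covered by (T2). The witness of a false $!$-unit is false by (T3), and hence lost.

Let $u$ be a false unit of $?G$. Its small children are relevant and, by (T3), false. So they are lost. By (T4), $\overline G$ is false, so its other children are lost by Claim 2. Hence $u$ is lost. Claim 3 is proven.

By (T1) and Claim 3, $\mathcal H_\ell$ loses.

It remains to check definability. Code a small unit by its occurrence, a number $n$, and programs computing its threads from $Z_n$, always taking the least code. Legality of $\Gamma$, being a code, being live and being mates are arithmetical, uniformly in $\ell$. So are the list $h_0,h_1,\ldots$, the numbers $n_i$ and the theory $T$.

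Take the lexicographically least model of $T$. Its successive values are determined by the finite satisfiability of finite extensions of $T$, so it too is arithmetical uniformly in $\ell$. Hence so is the relation $z\in W_P$. Each $W_P$ is countable or co-countable.

Let $^*$ use, on each input with first term $\ell$, the truth values and dialogue games constructed for $\mathcal H_\ell$. This interpretation is of the required kind, and no HPM computes $F^*$. □

## 6 Necessity of determinacy and of choice

**Proof of Theorem 2.5.** The proofs in Sections 3–5 require nothing beyond ZF+DC. So Lemmas 4.1 and 5.1 show that 1 implies 2. Since $\mathbf{CLB}\vdash D(P)$, 2 implies 3.

Assume 3. Let $V\subseteq2^\omega$, with $V\in\Lambda$, be the payoff set of the second player in a game of bits. Let $W$ be the set of sequences in $\omega^\omega$ whose sequence of parities lies in $V$. Then $A_W$ is a $\Lambda$-game, so some HPM computes $D(P)^*$ for $P^*=A_W$.

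Let it play against the counterstrategy. The run is legal and won. Hence there are a thread $y$ and a literal $L\in\{P,\neg P\}$ such that all units $L[y,t]$ are won. All of them are then live.

Before round $r$, the projection on $L[y,t]$ depends only on the first $N_r-1$ bits of $t$. If the counterstrategy moves in this unit during round $r$, the parity of its move is the $N_r$th bit of $t$.

Given bits $b_0,b_1,\ldots$, construct $t$ by recursion. Suppose the bits before the $N_r$th have been chosen. If they make it $\bot$'s turn in $L[y,t]$ at round $r$, and $\bot$ has moved $j$ times there so far, let the $N_r$th bit be $b_j$. Let all other bits be 0.

The $\bot$-moves in $L[y,t]$ then have parities $b_0,b_1,\ldots$. Everything in this unit that precedes the move with parity $b_j$ depends only on $b_0,\ldots,b_{j-1}$. So the parities of the machine's moves define a strategy in the game of bits.

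If $L=P$, this is a strategy for the second player, all of whose outcomes lie in $V$. If $L=\neg P$, it is a strategy for the first player, all of whose outcomes lie outside $V$. Either way the game is determined. □

**Proof of Theorem 2.6.** We prove two claims about $B$.

**Claim 1.** $\mathbf{CL15}\nvdash B$.

Work in ZFC, and let any HPM play $B$ against the counterstrategy. We may assume that the run is legal. Form a multigraph whose vertices are the $\wedge$-units, with an edge for each pair of mates among their conjuncts. By Lemma 3.2, its degrees are at most 2.

Orient each cycle and each two-way infinite path consistently. Every other component has a vertex with a mateless conjunct. Orient its edges toward one such vertex, and select a mateless conjunct there. At all remaining vertices, select the conjunct on the outgoing edge. No two selected units are mates.

Let $W_P$ be the set of plays of the selected live units of $\neg P$. Then all selected units are lost. Hence so are all $\wedge$-units and the root. Thus $B$ is not uniformly valid, and the claim follows from the soundness of **CL15**. Being arithmetical, the claim is also a theorem of ZF.

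**Claim 2.** (ZF+DC) *If all sets of reals have the Baire property, then $B$ is uniformly valid.*

Read threads as 2-adic integers. Write $P_i[y]$ and $\neg P_i[y]$, for $i\in\{0,1\}$, for the conjuncts in thread $y$.

For each $z$, let $u(z)=P_i[y]$, where $i$ is the lowest bit of $z$ and $y$ is the even one of $z$ and $-1-z$. For $z\neq0$, let $u'(z)=\neg P_i[y]$, where $i$ is the bit following the lowest 1 in $z$, and $y$ is the one of $z$ and $-z$ in which that bit is 0.

Then $u(z)$ and $u(-1-z)$ are the two conjuncts of one $\wedge$-unit, and so are $u'(z)$ and $u'(-z)$. For $z\neq0$, each of $z$, $u(z)$, $u'(z)$ can be uniformly computed from any other. So some pointer makes $u(z)$ and $u'(z)$ partners for all $z\neq0$. Use the machine of Lemma 3.1.

Suppose it loses a legal run, so that all $\wedge$-units are lost. Let $S=\{z: u(z)\text{ is lost}\}$. Then:

- for every $z$, at least one of $z$ and $-1-z$ is in $S$;
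- for $z\neq0$, at most one of $z$ and $-z$ is in $S$, since otherwise both $u'(z)$ and $u'(-z)$ would be won.

Consequently $z-1\in S$ whenever $z\in S\setminus\{0\}$.

By the first property, $S$ is nonmeager. By the Baire property, it is comeager in some residue class modulo $2^n$. Subtracting 1 repeatedly shows that it is comeager in every such class, and therefore comeager. But then $S\cap-S$ has a nonzero element, contrary to the second property. Claim 2 is proven.

If ZF is consistent, then so is ZF+DC together with the statement that all sets of reals have the Baire property [12]. In that theory $B$ is uniformly valid and is not provable in **CL15**. □
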